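\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}

\title[Pythagoras numbers of anticanonical surfaces]{Pythagoras numbers of del Pezzo surfaces and other anticanonical rational surfaces}
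\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Pythagoras number of a nef and big line bundle on a split real del Pezzo surface. Apart from the known case of ternary forms, it equals $\min\{w+2,e+1\}$, where $w$ is the least degree of the bundle on a ruling and $e$ is its anticanonical degree. For one explicit family of bundles, on surfaces of degree at most three, we obtain the value only up to one. The lower bound holds on every real rational surface with a smooth anticanonical curve that has a real point. We deduce the exact Pythagoras numbers for a large class of Newton polygons. We also show that on cubic surfaces the Pythagoras number exceeds the bound from quadratic persistence by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real projective variety whose real points are Zariski dense, and let $L$ be a line bundle on $X$. The \emph{Pythagoras number} $\py(X,L)$ is the least $t$ for which every sum of squares of sections of $L$ is a sum of $t$ such squares. For $X=\PP^n$ it counts the squares needed to represent forms of a given degree. For toric $X$ it counts those needed for polynomials with a given Newton polytope. The problem of computing these numbers was studied systematically by Choi, Lam and Reznick \cite{CLR}.

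Exact values are known for few families. They include varieties of minimal degree \cite{BPSV}, arithmetically Cohen--Macaulay varieties of almost minimal degree \cite{CPSV,BSSV}, toric varieties of tall prisms \cite{BSSV}, and the Segre varieties $\PP^2\times\PP^n$ \cite{BDZ}. For the plane, Scheiderer \cite{Sch} proved that $\py(\PP^2,\cO(d))$ is $d+1$ or $d+2$. Blekherman, Dunbar and Sinn \cite{BDS} conjectured the smaller value, and a recent preprint confirms it.

\begin{known}[\cite{Sch}, \cite{ZCWZN}]\label{thm:A}
For every $d\geq 1$ we have $\py(\PP^2,\cO(d))=d+1$.
\end{known}

For other varieties there are general bounds due to Blekherman, Sinn, Smith and Velasco. Their lower bound uses the \emph{quadratic persistence} $\qp(X)$. This is the least number of points of $X$ from which one must project to obtain a variety lying on no quadric.

\begin{known}[{\cite[Theorems 1.1 and 1.3]{BSSV}}]\label{thm:B}
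Let $X\subset\PP^n$ be a nondegenerate irreducible real variety with Zariski dense real points, and let $Y\supset X$ be a real variety of minimal degree. Then
\[
n+1-\qp(X)\ \leq\ \py(X)\ \leq\ \dim Y+1,
\]
where $\py(X)$ refers to sums of squares of linear forms on $X$.
\end{known}

After the plane, the first surfaces to consider are the del Pezzo surfaces with all their polarizations. Here the two bounds of Theorem \ref{thm:B} can be far apart. We show that the upper bound is essentially the correct one, and that this remains true for many rational surfaces of arbitrary Picard number.

A \emph{ruling} of a rational surface $X$ is the class of a fiber of a morphism $X_\CC\to\PP^1$ whose general fiber is $\PP^1$. It is \emph{real} if it is fixed by complex conjugation. Let $L$ be nef and big. We call $L$ \emph{planar} if it is the pullback of some $\cO(d)$ under a birational morphism $X\to\PP^2$. This case is covered by Theorem \ref{thm:A}. Otherwise $X$ has a ruling, and we put
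\[
w(L)=\min\{L\cdot F\mid F\text{ a ruling}\},\qquad e(L)=-K_X\cdot L,
\]
\[
\sigma(L)=\min\{w(L)+2,\ e(L)+1\}.
\]
We call $L$ \emph{exceptional} if
\[
L=-(\pi_1^*K_{X_1}+\cdots+\pi_m^*K_{X_m}),\qquad m\geq2,
\]
for a chain $X\to X_m\to\cdots\to X_1$ of birational morphisms of smooth surfaces, where $\pi_i:X\to X_i$ is the composite and $X_1$ is a weak del Pezzo surface of degree $2$ or $3$. Isomorphisms are allowed in the chain. There are no exceptional bundles when $K_X^2\geq4$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth real projective surface that is rational over $\CC$. Suppose that $|-K_X|$ contains a smooth real curve with a real point. Let $L$ be nef, big and not planar.
\begin{enumerate}[\rm (1)]
\item We have $\py(X,L)\geq\sigma(L)-1$. If $L$ is not exceptional, then $\py(X,L)\geq\sigma(L)$.
\item Suppose that one of the following holds:
\begin{enumerate}[\rm (a)]
\item $e(L)\geq w(L)+1$, and $w(L)$ is attained by a real ruling;
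\item $e(L)\leq w(L)+1$, and $h^0(-K_X)\geq2$.
\end{enumerate}
Then $\py(X,L)=\sigma(L)$ if $L$ is not exceptional, and $\py(X,L)\in\{\sigma(L)-1,\sigma(L)\}$ if $L$ is exceptional.
\end{enumerate}
\end{theorem}

Call $X$ \emph{split} if it has a real point and conjugation acts trivially on $\operatorname{Pic}(X_\CC)$. Examples are $\PP^1\times\PP^1$ and the blow-ups of $\PP^2$ at real points.

\begin{corollary}\label{cor:dP}
Let $X$ be a split weak del Pezzo surface, and let $L$ be nef, big and not planar. Then
\[
\py(X,L)=\min\{w(L)+2,\ e(L)+1\},
\]
except that the value may be smaller by one when $L$ is exceptional. If $K_X^2\geq4$, then $\py(X,L)=w(L)+2$.
\end{corollary}

For instance, forms of bidegree $(2a,2b)$ on $\PP^1\times\PP^1$ have Pythagoras number $\min\{a,b\}+2$ for all $a,b\geq1$. On a split del Pezzo surface of degree one, $\py(X,-dK_X)=d+1$ for all $d\geq1$.

The upper bounds in Theorem \ref{thm:main} follow from Theorem \ref{thm:B}, so the work lies in part (1). The lower bounds of \cite{Sch} and \cite{BSSV} come from sums of squares with so many real zeros that their representation is unique. General real zeros do not suffice here. Instead we lift a uniquely representable sum of squares from the adjoint bundle $L+K_X$ to $L$, and gain two squares in doing so. The two new sections come from a positive semidefinite functional on the anticanonical curve. We join them to the old sections in a degeneration of the multiplication map, and then deform back to $X$. Since $-K_X$ has degree two on every ruling, this gain keeps pace with the growth of $w$.

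Several ingredients have earlier sources. The functional on the curve is the Cayley--Bacharach functional of Blekherman \cite{Ble}; see also \cite{BSV}. The deformation argument is the transversality argument behind Colin de Verdi\`ere's graph parameters \cite{CdV}, which Laurent and Varvitsiotis \cite{LV} related to low rank matrix completion. Raising the length of a sum of squares by one along a rational curve goes back to \cite{CDLR}. Repeated adjunction was used to compute minimal rulings and lattice widths in \cite{LS} and \cite{CC}.

Our second result concerns Newton polygons. For a two-dimensional lattice polygon $\Delta$, let $\py(\Delta)$ be the Pythagoras number for squares of real Laurent polynomials supported in $\Delta$. Let $\lw(\Delta)$ be its lattice width. By \cite[Corollary 2.15]{BSSV} we have $\py(\Delta)\leq\lw(\Delta)+2$. Put
\[
\Sigma=\conv\{(0,0),(1,0),(0,1)\},\qquad \Upsilon=\conv\{(1,0),(0,1),(-1,-1)\}.
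\]

\begin{theorem}\label{thm:toric}
Suppose that the convex hull of the primitive inner edge normals of $\Delta$ has no interior lattice point other than the origin. If $\Delta$ is not unimodularly equivalent to $d\Sigma$ with $d\geq1$ or to $d\Upsilon$ with $d\geq2$, then
\[
\py(\Delta)=\lw(\Delta)+2.
\]
\end{theorem}

Finally, we compare our bound with the one from quadratic persistence.

\begin{theorem}\label{thm:gap}
Let $X$ be a real del Pezzo surface with a real point, embedded in $\PP^n$ by $|-dK_X|$ with $d\geq2$.
\begin{enumerate}[\rm (1)]
\item If $K_X^2=3$, then $\py(X)\in\{2d+1,2d+2\}$ and $n+1-\qp(X)\leq\sqrt3\,d+3$.
\item If $K_X^2=2$, then $\py(X)\in\{2d,2d+1\}$ and $n+1-\qp(X)\leq\sqrt2\,d+3$.
\end{enumerate}
In both cases $\py(X)>n+1-\qp(X)$ for every $d\geq4$.
\end{theorem}

Section \ref{sec:prelim} recalls the upper bound and introduces the subspaces that certify lower bounds. Section \ref{sec:lift} shows how to lift these subspaces along a curve of genus one. Theorem \ref{thm:main} and Corollary \ref{cor:dP} are proved in Section \ref{sec:main}. Sections \ref{sec:toric} and \ref{sec:gap} contain the proofs of Theorems \ref{thm:toric} and \ref{thm:gap}.

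\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Varieties are projective and geometrically integral. Varieties, morphisms, line bundles and sections are defined over $\RR$ unless we say otherwise. Line bundles are written additively. A \emph{weak del Pezzo surface} is a smooth surface with $-K_X$ nef and big, and its \emph{degree} is $K_X^2$.
\end{convention}

\begin{remark}\label{rem:facts}
We use the following standard facts.
\begin{enumerate}[\rm (1)]
\item If a smooth variety has a real point, then its real points are Zariski dense, and every conjugation-invariant divisor class is the class of a real line bundle.
\item If $L$ is nef and big on a smooth surface $X$, then $H^1(L+K_X)=0$. If $L$ is nef and $L-K_X$ is nef and big, then a positive multiple of $L$ is globally generated. See \cite[Theorems 2.64 and 3.3]{KM}.
\item On a weak del Pezzo surface of degree $\delta$ we have $h^0(-K_X)=\delta+1$, and a general anticanonical curve is smooth. For $\delta=1,2,3$ the anticanonical image is $\PP^1$, $\PP^2$ and a cubic surface, respectively. For $\delta\geq2$ the blow-up at a general point is again a weak del Pezzo surface. See \cite[Chapter 8]{Dol}.
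\end{enumerate}
\end{remark}

We need the upper bound of Theorem \ref{thm:B} in the following form, which appears in \cite[Section 2]{BSSV} for very ample $L$.

\begin{lemma}\label{lem:upper}
Let $X$ be a smooth variety with a real point, and let $L$, $M$ be line bundles with $h^0(M)\geq2$. Then
\[
\py(X,L)\leq h^0(L)-h^0(L-M)+1.
\]
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be a basis of $H^0(L-M)$. Since $\py(X,L)\leq h^0(L)$, we may assume $k\geq2$. Choose independent sections $s_1,s_2$ of $M$. The $2\times k$ matrix $(s_iz_j)$ of real linear forms is $1$-generic. Its minors therefore define a real rational normal scroll, possibly a cone, of codimension $k-1$ \cite[Chapter 6]{Eis}. This scroll contains the image of $X$ under $|L|$, and we apply Theorem \ref{thm:B} to that image.
\end{proof}

For lower bounds we will deform the multiplication map, so we allow an arbitrary one.

\begin{definition}
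Let $\mu:S^2V\to R$ be a linear map, where $V$ and $R$ are finite-dimensional real vector spaces. For $\lambda\in R^*$ put $b_\lambda(u,v)=\lambda(\mu(uv))$. A subspace $U\subset V$ is
\begin{enumerate}[\rm (1)]
\item \emph{free} if $\mu$ is injective on $S^2U$;
\item \emph{exposed by $\lambda$} if $b_\lambda$ is positive semidefinite with kernel $U$;
\item a \emph{certificate} if it is free and exposed by some $\lambda$.
\end{enumerate}
\end{definition}

A certificate for a line bundle $L$ on $X$ means one for the multiplication $S^2H^0(L)\to H^0(2L)$. Let $\nu(L)$ be the largest dimension of such a certificate. For a curve $C\subset X$, let $\nu_C(L)$ be the largest dimension of a certificate on which restriction to $C$ is injective. Every two-dimensional subspace of $H^0(L)$ is free, because a binary quadratic form factors over $\CC$.

The next lemma is the argument of \cite{Sch} and \cite{BSSV} in this language.

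\begin{lemma}\label{lem:basic}
Let $X$ be a smooth variety with a real point, and let $L$ be a line bundle on $X$.
\begin{enumerate}[\rm (1)]
\item We have $\py(X,L)\geq\nu(L)$.
\item A certificate for $L$ contains certificates of all smaller dimensions.
\item Suppose that the complex sections of $L$ vanishing at $h^0(L)-r$ general complex points satisfy no quadratic relation. Then for each $r'\leq r$, the real sections vanishing at $h^0(L)-r'$ general real points form a certificate of dimension $r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r$ be a basis of a certificate $U$ exposed by $\lambda$, and suppose that $\sum u_i^2=\sum_{j=1}^tg_j^2$. Applying $\lambda$ shows that every $g_j$ lies in $U$. Since $U$ is free, the equality holds in $S^2U$. Comparing ranks gives $t\geq r$, which proves (1).

If $U$ is exposed by $\lambda$ and $p$ is a real point, then the sections in $U$ vanishing at $p$ are exposed by the sum of $\lambda$ and evaluation at $p$. Subspaces of free spaces are free, so (2) follows. For (3), start from $H^0(L)$, which is exposed by $0$. Freeness is a Zariski open condition on independent points, and the real points are Zariski dense.
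\end{proof}

\section{Lifting along a curve of genus one}\label{sec:lift}

This section proves the inductive step. It holds on any surface.

\begin{theorem}\label{thm:lift}
Let $X$ be a smooth surface, and let $C\subset X$ be a smooth curve of genus one with a real point. Let $L$ be a line bundle with $e=L\cdot C\geq2$ such that $H^0(X,L)\to H^0(C,L)$ is surjective. Then
\[
\nu(L)\geq\min\{\nu_C(L-C)+2,\ e+1\},\qquad
\nu_C(L)\geq\min\{\nu_C(L-C)+2,\ e\}.
\]
\end{theorem}

The proof uses three lemmas. The first says that certificates can be deformed.

\begin{lemma}\label{lem:deform}
Let $\mu_t:S^2V\to R$ depend polynomially on $t\in\RR$. Let $U$ be a certificate for $\mu_0$, exposed by $\lambda_0$.
\begin{enumerate}[\rm (1)]
\item For small $t$ there are certificates for $\mu_t$ of dimension $\dim U$ that tend to $U$ as $t\to0$.
\item Let $\beta\in R^*$ vanish on $\mu_0(S^2U)$. Then there is a smooth path $\lambda_s=\lambda_0+s\beta+O(s^2)$ such that, for small $s$, the functional $\lambda_s$ exposes a certificate $U_s$ for $\mu_0$. The spaces $U_s$ have constant dimension and depend smoothly on $s$.
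\end{enumerate}
\end{lemma}

\begin{proof}
Choose a complement of $U$ in $V$. Write the form $\lambda\circ\mu_t$ as a block matrix
\[
\begin{pmatrix}A&B\\ B^{T}&D\end{pmatrix},
\]
where $A$ is its restriction to $U$. At $(\lambda,t)=(\lambda_0,0)$ we have $A=0$ and $B=0$, and $D$ is positive definite. Near this point define
\[
\Phi(\lambda,t)=A-BD^{-1}B^{T}\in(S^2U)^*.
\]
If $\Phi(\lambda,t)=0$, then the form is positive semidefinite and its kernel is the graph of $-D^{-1}B^T$. This kernel is close to $U$, so it is free for $\mu_t$.

The derivative of $\Phi$ with respect to $\lambda$ at $(\lambda_0,0)$ is the transpose of $\mu_0:S^2U\to R$. It is surjective because $U$ is free. The implicit function theorem now gives (1). It also shows that $\{\lambda\mid\Phi(\lambda,0)=0\}$ is a manifold near $\lambda_0$, whose tangent space is the annihilator of $\mu_0(S^2U)$. This gives (2).
\end{proof}

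Next we produce many certificates on the curve, using the construction of \cite{Ble}.

\begin{lemma}\label{lem:pencil}
Let $C$ be a smooth curve of genus one with a real point, and let $M$ be a line bundle of degree $e\geq2$. Then the two-dimensional certificates for $M$ contain a nonempty Euclidean open subset of the Grassmannian of planes in $H^0(M)$.
\end{lemma}

\begin{proof}
Choose distinct real points $p_1,\dots,p_{e-2}$. The member of the pencil $|M-p_1-\cdots-p_{e-2}|$ through a general real point consists of two further distinct real points. So some $u\in H^0(M)$ has $e$ distinct real zeros $p_1,\dots,p_e$.

By Riemann--Roch, a section vanishing at $e-1$ of these points is a multiple of $u$. Hence evaluation at the $p_i$ maps $H^0(M)/\langle u\rangle$ isomorphically onto a hyperplane of $\RR^e$ whose equation involves every coordinate. After rescaling the trivializations of the fibers, this hyperplane is $x_1+\cdots+x_e=0$.

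Choose $v\in H^0(M)$ whose values $v_1,\dots,v_{e-1}$ at $p_1,\dots,p_{e-1}$ are positive. Then $v_e=-(v_1+\cdots+v_{e-1})$. For $q\in H^0(2M)$ put $\alpha(q)=\sum_{i=1}^eq(p_i)/v_i$. If a section $x$ has values $x_1,\dots,x_e$, then
\[
\alpha(x^2)=\sum_{i<e}\frac{x_i^2}{v_i}-\frac{\left(\sum_{i<e}x_i\right)^2}{\sum_{i<e}v_i}.
\]
By the Cauchy--Schwarz inequality this is nonnegative, and it vanishes exactly when $(x_i)$ is proportional to $(v_i)$. Thus $\alpha$ exposes $\langle u,v\rangle$, which is therefore a certificate. The conditions imposed on $u$ and $v$ are preserved under small perturbations.
\end{proof}

The last lemma describes how a general pencil multiplies with a given linear system.

\begin{lemma}\label{lem:general}
Let $C$ be a smooth curve with line bundles $M$ and $M'$. Put $e=h^0(M)\geq2$, and let $W\subset H^0(M')$ have dimension $r$. Let $P\subset H^0(M)$ be a general two-dimensional subspace.
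\begin{enumerate}[\rm (1)]
\item If $r\leq e-1$, then $P\otimes W\to H^0(M+M')$ is injective.
\item If $r\leq e-2$, then there is $\beta\in H^0(M+M')^*$ such that $\beta(PW)=0$ and $\beta(uH^0(M))\neq0$ for every nonzero $u\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\geq1$. We may also work over $\CC$, since for real $P$ the last condition in (2) is a maximal rank condition on the real linear space $(PW)^\perp$. At a general point of $C$ there are bases $v_0,\dots,v_{e-1}$ of $H^0(M)$ and $u_0,\dots,u_{r-1}$ of $W$ such that $v_j$ vanishes to order $j$ and $u_i$ to order $i$.

For (1), take $P=\langle v_0,v_r\rangle$. The $2r$ products $v_0u_i$ and $v_ru_i$ have distinct orders, so they are independent. Injectivity is an open condition on $P$.

For (2), take $P=\langle v_0,v_{r+1}\rangle$. Again $\dim PW=2r$. The sections $v_0u_0,\dots,v_0u_{r-1},v_ru_0$ form a basis of $H^0(M+M')$ modulo the sections of order greater than $r$. Let $\beta$ be the coefficient of $v_ru_0$ in this basis. Then $\beta(PW)=0$. Moreover, $\beta(u_iv_j)$ is zero for $i+j>r$ and nonzero for $i+j=r$. So the matrix $(\beta(u_iv_j))$ with $0\leq i<r$ and $1\leq j\leq r$ is invertible.

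The pairs $(P,\beta)$ with $\dim PW=2r$ and $\beta(PW)=0$ form a vector bundle over an open subset of the Grassmannian. The last condition in (2) is open on this bundle, and it holds at the pair just constructed. Hence it holds at some point over a general $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Put $L'=L-C$, and let $f\in H^0(\cO_X(C))$ be an equation of $C$. Let $U'$ be a certificate for $L'$ of dimension $r\leq e-1$ that restricts injectively to $C$. We construct a certificate for $L$ of dimension $r+2$, and show that it can be chosen to restrict injectively to $C$ if $r\leq e-2$. By Lemma \ref{lem:basic}(2), this proves the theorem.

\smallskip
\noindent\emph{Step 1: degenerating the multiplication.}
Let $V=H^0(L)$ and $R=H^0(2L)$. Choose decompositions $V=V_0\oplus V_1$ and $R=R_0\oplus R_1\oplus R_2$ with
\[
V_1=fH^0(L'),\qquad R_1\oplus R_2=fH^0(L+L'),\qquad R_2=f^2H^0(2L').
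\]
Dividing by powers of $f$, and restricting to $C$ where indicated, we identify
\begin{gather*}
V_0=H^0(C,L),\qquad V_1=H^0(X,L'),\\
R_0\subset H^0(C,2L),\qquad R_1\subset H^0(C,L+L'),\qquad R_2=H^0(X,2L').
\end{gather*}
For $u\in V_i$ and $v\in V_j$, the component $(uv)_k$ of the product in $R_k$ vanishes when $k<i+j$. Define
\[
\mu_t(uv)=\sum_{k\geq i+j}t^{k-i-j}(uv)_k .
\]
Let $\tau_t$ act on $V_i$ and on $R_i$ as multiplication by $t^i$. For $t\neq0$ we have $\mu_t(uv)=\tau_t(\tau_t^{-1}u\cdot\tau_t^{-1}v)$. Hence $\tau_t^{-1}$ carries certificates for $\mu_t$ to certificates for $L$. The map $\mu_0$ is the direct sum of the three multiplication maps
\[
S^2V_0\to R_0,\qquad V_0\otimes V_1\to R_1,\qquad S^2V_1\to R_2.
\]
The first two are computed on $C$ and the third on $X$.

\smallskip
\noindent\emph{Step 2: a certificate for $\mu_0$.}
Let $W$ be the restriction of $U'$ to $C$. By Lemma \ref{lem:pencil}, there is a two-dimensional certificate $P\subset V_0$ for $L|_C$ that is general in the sense of Lemma \ref{lem:general}. Let $\alpha$ expose $P$ and let $\lambda'$ expose $U'$. Let $\lambda_0\in R^*$ be equal to $\alpha$ on $R_0$, to $0$ on $R_1$, and to $\lambda'$ on $R_2$.

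The form $\lambda_0\circ\mu_0$ is the orthogonal sum of $b_\alpha$ and $b_{\lambda'}$. So $\lambda_0$ exposes $U_0=P\oplus U'$. The three summands of
\[
S^2U_0=S^2P\oplus(P\otimes U')\oplus S^2U'
\]
map injectively to $R_0$, $R_1$ and $R_2$. For the middle summand this is Lemma \ref{lem:general}(1). Thus $U_0$ is a certificate for $\mu_0$. Lemma \ref{lem:deform}(1) and Step 1 now give a certificate for $L$ of dimension $r+2$.

\smallskip
\noindent\emph{Step 3: restriction to $C$.}
Suppose $r\leq e-2$. Take $\beta$ as in Lemma \ref{lem:general}(2), restrict it to $R_1$, and extend it by zero on $R_0\oplus R_2$. It vanishes on $\mu_0(S^2U_0)$. So Lemma \ref{lem:deform}(2) gives certificates $U_s$ for $\mu_0$, exposed by $\lambda_s=\lambda_0+s\beta+O(s^2)$.

Choose a smooth family of bases $y_1(s),y_2(s),u_1(s),\dots,u_r(s)$ of $U_s$ such that the $y_j(0)$ span $P$ and the $u_i(0)$ span $U'$. The $V_0$-component of $u_i(s)$ has the form $sz_i+O(s^2)$. For $v\in V_0$, differentiate the identity $\lambda_s(\mu_0(u_i(s)v))=0$ at $s=0$. This gives
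\[
\alpha(z_iv)=-\beta(u_i(0)v)\qquad\text{for all }v\in V_0.
\]
By the choice of $\beta$, the $r$ linear forms in $v$ on the right are independent. Since $P$ is the kernel of $b_\alpha$, the vectors $z_1,\dots,z_r$ are independent modulo $P$. Therefore the $V_0$-components of
\[
y_1(s),\ y_2(s),\ s^{-1}u_1(s),\ \dots,\ s^{-1}u_r(s)
\]
tend to independent vectors as $s\to0$.

Fix a small $s\neq0$. Then $U_s\cap V_1=0$. Apply Lemma \ref{lem:deform}(1) to $U_s$. For small $t\neq0$, the resulting certificate for $\mu_t$ also meets $V_1$ trivially. So does its image under $\tau_t^{-1}$, because $\tau_t$ preserves $V_1$. As $V_1$ is the kernel of restriction to $C$, the proof is complete.
\end{proof}

\section{The main theorem}\label{sec:main}

In this section $X$ is as in Theorem \ref{thm:main}, and $C\in|-K_X|$ is a smooth curve with a real point. Since $H^1(K_X)=0$, the curve $C$ is geometrically connected, and it has genus one. If $L$ is nef and big, then $H^0(X,L)\to H^0(C,L)$ is surjective by Remark \ref{rem:facts}(2). So Theorem \ref{thm:lift} applies whenever $e(L)\geq2$.

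We first remove the $(-1)$-curves on which $L$ is trivial. Let $L$ be nef and big. By the Hodge index theorem, the complex $(-1)$-curves $E$ with $L\cdot E=0$ are pairwise disjoint. Their union is invariant under conjugation, so it can be contracted over $\RR$, and $L$ descends. Since $C\cdot E=1$, the curve $C$ maps isomorphically to a smooth anticanonical curve, which we still denote by $C$. The numbers $\nu$, $\nu_C$ and $e$ do not change. Repeating this, we reach a \emph{minimal} pair, that is, one with $L\cdot E\geq1$ for every complex $(-1)$-curve $E$.

The induction will start from the following pairs $(X,L)$, in which $X\neq\PP^2$ and $L$ is nef. We write $\delta=K_X^2$ and attach an integer $a$ to each type.
\begin{enumerate}
\item[(I)] $L\neq0$, $L^2=0$, and $L-K_X$ is nef and big. Put $a=0$.
\item[(II)] $L$ is big, $X_\CC$ is a $\PP^1$-bundle over $\PP^1$, and $L$ has degree one on the fibers. Put $a=1$.
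\item[(III)] $L=-K_X$ is big. Put $a=2$.
\item[(IV)] $L$ is big and $L+K_X=\pi^*\cO(d)$ for a birational morphism $\pi:X\to\PP^2$ and some $d\geq1$. Put $a=d+2$.
\end{enumerate}

\begin{proposition}\label{prop:base}
Let $(X,L)$ be of one of these types, and put $e=e(L)$. Then there is a ruling $F$ with $L\cdot F=a$. In the four cases we have
\begin{equation}\label{eq:e}
e\geq2,\qquad e\geq3,\qquad e=\delta,\qquad e=3d+\delta,
\end{equation}
respectively. Assume that $e\geq2$ in type {\rm(IV)}. Then in all four cases
\[
\nu(L)\geq\min\{a+2,\ e+1\},\qquad \nu_C(L)\geq\min\{a+2,\ e\}.
\]
\end{proposition}

\begin{proof}
Consider type (I). The Hodge index theorem gives $e=L\cdot(L-K_X)>0$. By Remark \ref{rem:facts}(2), a multiple of $L$ defines a fibration over a curve. Its general connected fiber $F$ satisfies $L\cdot F=0$ and $K_X\cdot F<0$, so $F$ is a ruling. By Riemann--Roch, $e$ is even and $h^0(L)\geq1+e/2\geq2$. Lemma \ref{lem:basic}(3) gives a certificate of dimension two. It restricts injectively to $C$, because $(L-C)\cdot F<0$ forces $H^0(L-C)=0$.

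In the other types $L$ is big, and we use the following observation.
\begin{quote}
$(*)$ If $e\geq1$ and the hypothesis of Lemma \ref{lem:basic}(3) holds for $r$, then $\nu(L)\geq r$ and $\nu_C(L)\geq\min\{r,e\}$.
\end{quote}
Indeed, $h^0(L-C)=h^0(L)-e$. So no nonzero section of $L$ vanishes both on $C$ and at $h^0(L)-\min\{r,e\}$ general points.

In type (II), the system $|L|$ maps $X$ onto a surface and its general member is a smooth rational curve. Hence $e=L^2+2\geq3$. Successive projections from general points map this surface onto $\PP^2$, so $(*)$ applies with $r=3$.

In type (III), every ruling has degree two. By Remark \ref{rem:facts}(3), we can apply $(*)$ with $r=\delta+1$ if $\delta\leq3$. If $\delta\geq4$, projection from $\delta-3$ general points gives a cubic surface, so we can take $r=4$.

Consider type (IV). Since $X\neq\PP^2$, the lines through a point blown up by $\pi$ give a ruling, and it has degree $d+2$. Suppose first that $e\in\{2,3\}$. By $(*)$ with $r=2$ we have $\nu_C(\pi^*\cO(d))\geq2$. Theorem \ref{thm:lift} then gives $\nu(L)\geq e+1$ and $\nu_C(L)\geq e$.

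Now let $e\geq4$, and put $D=d+3$. We verify the hypothesis of Lemma \ref{lem:basic}(3) for $r=D+1=a+2$, working over $\CC$. Identify $C$ with the smooth plane cubic $\pi(C)$. Let $Z\subset C$ be the divisor cut out by the effective exceptional divisor $K_X-\pi^*K_{\PP^2}$. Then $L|_C=\cO_C(D)(-Z)$ and $H^0(X,L)\subset H^0(\PP^2,\cI_Z(D))$. Both spaces surject onto $H^0(C,L)$ with kernel $H^0(\cO(d))$, so they are equal.

The bundle $\cO_C(D-1)(-Z)$ has degree $e-3>0$. Hence $Z$ imposes independent conditions on forms of degree $D-1$. Add general points to $Z$ to obtain a scheme $Z'$ of length $\binom{D+1}2$ that lies on no curve of degree $D-1$. Then $\cI_{Z'}$ is $D$-regular, and it has a linear resolution
\[
0\to\cO(-1)^{D}\to U\otimes\cO\to\cI_{Z'}(D)\to0,
\]
where $U=H^0(\cI_{Z'}(D))$ has dimension $D+1$. Since $Z'$ is a local complete intersection, this is locally a Koszul complex plus a trivial complex. Its second symmetric power is therefore exact (see \cite{Wey}):
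\[
0\to\cO(-2)^{\binom D2}\to U\otimes\cO(-1)^D\to S^2U\otimes\cO\to\cI_{Z'}^2(2D)\to0.
\]
As $H^0(\cO(-1))=H^1(\cO(-2))=0$, the map $S^2U\to H^0(\cO(2D))$ is injective. So $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (1). By Riemann--Roch, $h^0(L)\geq2$, so $\nu(L)\geq2$ by Lemma \ref{lem:basic}(3). We may therefore assume that $e(L)\geq2$.

\smallskip
\noindent\emph{The adjunction sequence.}
Pass to the minimal pair of $(X,L)$. Its surface is not $\PP^2$, because $L$ is not planar.

Let $(Y,M)$ be any minimal pair with $Y\neq\PP^2$. Suppose that $M+K_Y$ is not nef. By the cone theorem and the classification of extremal rays on surfaces \cite[Theorems 1.24 and 1.28]{KM}, it is negative on a $(-1)$-curve or on the fiber of a $\PP^1$-bundle. Minimality excludes the first case, so the pair is of type (II).

Thus, if $(Y,M)$ is not of type (II), (III) or (IV), then $M'=M+K_Y$ is nef, nonzero and not planar. If $M'^2=0$, then $(Y,M')$ is of type (I). Otherwise we pass to the minimal pair of $(Y,M')$ and continue. The process ends, since only finitely many contractions are possible, and on a fixed surface $M+jK_Y$ is not nef for large $j$.

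Numbering from the end, we obtain birational morphisms $X\to X_m\to\cdots\to X_1$ and nef bundles $L_i$ on $X_i$ with the following properties. The pair $(X_1,L_1)$ is of one of the four types, and $L$ is the pullback of $L_m$. For $i\geq2$, the bundle $L_i$ is big and $L_i+K_{X_i}$ is the pullback of $L_{i-1}$.

Put $\delta_i=K_{X_i}^2$, $e_i=e(L_i)$ and $r_i=a+2i$, where $a$ belongs to $(X_1,L_1)$. Then
\[
\delta_1\geq\delta_2\geq\cdots\geq\delta_m,\qquad e_i=e_{i-1}+\delta_i,\qquad e_m=e(L).
\]
The ruling of Proposition \ref{prop:base} pulls back to a ruling of $X$ on which $L$ has degree $a+2(m-1)$. Hence
\begin{equation}\label{eq:w}
r_m\geq w(L)+2.
\end{equation}
If $\delta_i\leq0$, then $e_i\geq e_m\geq2$. If $\delta_i\geq1$, then $e_i\geq e_1+i-1$, and \eqref{eq:e} gives $e_1\geq1$, with equality only in type (III). So Proposition \ref{prop:base} applies to $L_1$, and Theorem \ref{thm:lift} applies to $L_i$ for every $i\geq2$.

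\smallskip
\noindent\emph{The induction.}
If $(X_1,L_1)$ is of type (III) with $\delta_1\in\{2,3\}$, put $\varepsilon=4-\delta_1$. Otherwise put $\varepsilon=0$. By \eqref{eq:e},
\begin{equation}\label{eq:start}
e_1\geq r_1-\varepsilon\qquad\text{whenever }\delta_1\geq2.
\end{equation}
We claim that, for all $i$,
\begin{equation}\label{eq:claim}
\nu(L_i)\geq\min\{r_i-\varepsilon,\ e_i+1\},\qquad
\nu_C(L_i)\geq\min\{r_i-\varepsilon,\ e_i\}.
\end{equation}
For $i=1$ this follows from Proposition \ref{prop:base}. Let $i\geq2$. By induction,
\[
\nu_C(L_{i-1})+2\geq\min\{r_i-\varepsilon,\ e_{i-1}+2\}.
\]
If $\delta_i\leq1$, then $e_{i-1}+2\geq e_i+1$. If $\delta_i\geq2$, then $\delta_j\geq2$ for all $j\leq i$, and \eqref{eq:start} gives $e_{i-1}+2\geq r_i-\varepsilon$. In either case
\[
\nu_C(L_{i-1})+2\geq\min\{r_i-\varepsilon,\ e_i+1\},
\]
and Theorem \ref{thm:lift} yields \eqref{eq:claim}.

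If $m=1$, then Proposition \ref{prop:base} and \eqref{eq:w} give $\nu(L)\geq\sigma(L)$. If $\varepsilon=0$, the same follows from \eqref{eq:claim} and \eqref{eq:w}. In the remaining cases $L$ is exceptional. When $\delta_1=3$ we have $\varepsilon=1$, so $\nu(L)\geq\sigma(L)-1$. When $\delta_1=2$ we have $e_m\leq2m=r_m-\varepsilon$, so $\nu(L)\geq e(L)\geq\sigma(L)-1$. Lemma \ref{lem:basic}(1) completes the proof of (1).

\smallskip
For (2) it remains to show that $\py(X,L)\leq\sigma(L)$. In case (a), let $F$ be a real ruling of degree $w(L)$. Restriction to a smooth complex fiber gives $h^0(L)-h^0(L-F)\leq w(L)+1$. Lemma \ref{lem:upper} then gives $\py(X,L)\leq w(L)+2=\sigma(L)$.

In case (b), the curve $C$ moves, so $C^2\geq0$ and the Hodge index theorem gives $e(L)>0$. Hence $h^0(L)-h^0(L-C)=e(L)$. Lemma \ref{lem:upper} with $M=-K_X$ gives $\py(X,L)\leq e(L)+1=\sigma(L)$.
\end{proof}

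\begin{remark}\label{rem:three}
If $X$ is a weak del Pezzo surface of degree at least three, then $\sigma(L)=w(L)+2$. Indeed, all $\delta_i$ in the adjunction sequence are then at least three. So \eqref{eq:e} gives $e_1\geq r_1-1$, and hence $e(L)\geq r_m-1\geq w(L)+1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:dP}]
Let $X$ be any weak del Pezzo surface with a real point. By Remark \ref{rem:facts}(3), there is a real anticanonical pencil with only finitely many singular members. The member through a real point outside the base locus is real. Since the real points are Zariski dense, infinitely many members arise in this way, and one of them is smooth. So Theorem \ref{thm:main} applies to $X$.

If $X$ is split, every ruling is real, so (a) or (b) holds. The last assertion follows from Remark \ref{rem:three}.
\end{proof}

\begin{remark}\label{rem:odd}
Splitness is used only to find a real ruling of degree $w(L)$. Conjugation permutes the rulings of this degree. So Corollary \ref{cor:dP} holds on any weak del Pezzo surface with a real point whenever their number is odd, for example when there is only one.
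\end{remark}

\section{Toric surfaces}\label{sec:toric}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $Q$ be the convex hull of the primitive inner edge normals of $\Delta$. By hypothesis $Q$ is a reflexive polygon, so it has at most nine boundary lattice points. Let $X$ be the split toric surface whose rays pass through these points. It is a weak del Pezzo surface of degree at least three. Its fan refines the normal fan of $\Delta$. Thus $\Delta$ defines a nef and big bundle $L$ on $X$, and $\py(\Delta)=\py(X,L)$.

If $L$ is planar, it is a multiple of a nef class of self-intersection one, so $\Delta$ is equivalent to $d\Sigma$. If $L$ is exceptional, then $K_X^2=3$ and $L=-dK_X$ with $d\geq2$. The polygon of $-K_X$ is then reflexive with three boundary points, so $\Delta$ is equivalent to $d\Upsilon$. In all other cases, Corollary \ref{cor:dP} and Remark \ref{rem:three} give $\py(\Delta)=w(L)+2$.

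A ruling $F$ is a nef class with $F^2=0$ and $h^0(F)=2$, so its polygon is a primitive segment. The number $L\cdot F$ is the width of $\Delta$ with respect to the primitive linear form that is constant on this segment. Hence $w(L)\geq\lw(\Delta)$, and $\py(\Delta)\geq\lw(\Delta)+2$. The reverse inequality is \cite[Corollary 2.15]{BSSV}.
\end{proof}

\begin{example}
Suppose that every edge of $\Delta$ is horizontal, vertical or of slope $\pm1$. Then $Q\subset[-1,1]^2$, and the surface $X$ above has degree at least four. So $\py(\Delta)=\lw(\Delta)+2$ unless $\Delta$ is equivalent to $d\Sigma$.
\end{example}

\section{Del Pezzo surfaces of degree two and three}\label{sec:gap}

To prove Theorem \ref{thm:gap}, we bound what projection from points can achieve in terms of the sectional genus.

\begin{lemma}\label{lem:genus}
Let $X\subset\PP^n$ be a complex del Pezzo surface embedded by a complete linear system $|L|$ of sectional genus $g$. Put $r=n+1-\qp(X)$. Then $\binom{r-2}2\leq g$.
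\end{lemma}

\begin{proof}
We have $r\geq3$, since $X$ projects onto $\PP^2$. General points compute the quadratic persistence \cite[Lemma 3.3]{BSSV}. So for a general set $\Gamma$ of $n+1-r$ points, the sections of $L$ vanishing on $\Gamma$ form an $r$-dimensional space $U$ with no quadratic relation.

The pairs consisting of $n+1-r$ independent points of $X$ and a hyperplane through them form an irreducible variety. Smooth hyperplane sections occur in this family. Hence some $u_0\in U$ defines a smooth curve $D$. Put $M=L|_D(-\Gamma)$. Since $L|_D$ is nonspecial and $H^1(\cO_X)=0$, we have $n=L^2+1-g$. Therefore $\deg M=g+r-2$ and $h^0(D,2M)=g+2r-3$.

Write $U=\langle u_0\rangle\oplus U_1$, and suppose that $q\in S^2U_1$ vanishes on $D$. Then $q=u_0v$ on $X$ for some $v\in H^0(L)$. At each point of $\Gamma$, the section $q$ vanishes to order at least two and $u_0$ to order one. So $v\in U$. Since $U$ has no quadratic relation, $q=0$ in $S^2U_1$. Thus $S^2U_1$ embeds in $H^0(D,2M)$, and $\binom r2\leq g+2r-3$. This is the asserted inequality.
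\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
As shown in the proof of Corollary \ref{cor:dP}, Theorem \ref{thm:main} applies to $X$. Put $\delta=K_X^2$ and $L=-dK_X$. Then
\[
w(L)=2d,\qquad e(L)=\delta d,\qquad g=1+\delta\binom d2 .
\]
If $\delta=3$, there are $27$ rulings, one residual to each line, so one of them is real. Hence (a) holds and $\sigma(L)=2d+2$. If $\delta=2$, then (b) holds and $\sigma(L)=2d+1$. This gives the stated values of $\py(X)$.

Let $r=n+1-\qp(X)$. By Lemma \ref{lem:genus}, $(r-3)^2\leq2g\leq\delta d^2$, so $r\leq\sqrt\delta\,d+3$. Finally,
\begin{align*}
\binom{2d-1}2-g&=\binom{d-1}2-1&&\text{if }\delta=3,\\
\binom{2d-2}2-g&=(d-1)(d-3)-1&&\text{if }\delta=2.
\end{align*}
Both are positive for $d\geq4$. Lemma \ref{lem:genus} then gives $r<2d+1$ in the first case and $r<2d$ in the second.
\end{proof}

\begin{remark}
The exception in Theorem \ref{thm:main} cannot be dropped. For $L=-2K_X$ on a cubic surface we have $\sigma(L)=6$, whereas $\py(X,L)\leq\py(\PP^3,\cO(2))=5$ by \cite{Sch}. We do not determine which of the two values occurs for the other exceptional bundles.

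Two further questions remain open. First, if $w(L)$ is attained only by nonreal rulings, the lower bound of Theorem \ref{thm:main} holds but we may lack a matching upper bound. For example, polynomials of degree $2d$ on the two-sphere have Pythagoras number at least $d+2$, and we do not know whether this is sharp. Second, our induction needs a smooth anticanonical curve, so it does not cover all toric surfaces. We do not know whether $\py(\Delta)\geq\lw(\Delta)+1$ for every lattice polygon $\Delta$.
\end{remark}

\end{document}
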